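\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of the Constant Factor Approximation for\\ Directed Feedback Vertex Set in Graphs of Bounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed feedback vertex set problem asks for a cheapest set of vertices that meets every directed cycle of a digraph. Sun proved that on digraphs of genus $g$ it can be approximated within a factor $O(g)$ of its natural linear relaxation. We give a short proof of this theorem. Our algorithm only computes shortest paths and deletes distance layers from a fractional solution. It needs neither an embedding nor a separate algorithm for planar graphs.
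\end{abstract}

\section{Introduction}

An instance of the directed feedback vertex set problem (DFVS) is a digraph $G=(V,E)$ with vertex costs $c_v\ge 0$. The task is to make $G$ acyclic by deleting a set of vertices of least total cost. The problem is NP-hard \cite{Karp}, and it arises for example in the retiming of circuits \cite{LS}.

General digraphs admit an $O(\log n\log\log n)$-approximation \cite{ENSS}, and the unique games conjecture rules out a constant factor \cite{GL}. For planar digraphs, Goemans and Williamson \cite{GW} obtained a constant factor by the primal-dual method, and Berman and Yaroslavtsev \cite{BY} obtained the factor $2.4$. These algorithms are analysed against the relaxation
\begin{equation}\label{LP}\tag{$\mathrm{P}_{\mathrm{DFVS}}$}
\min\Big\{\, c^Tx \;:\; \sum_{v\in C}x_v\ge 1 \text{ for every directed cycle } C,\quad x\ge 0 \,\Big\},
\end{equation}
which can be solved in polynomial time \cite{ENSS}.

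The genus $\gamma(G)$ is the least $g$ such that the underlying undirected graph of $G$ embeds in the orientable surface with $g$ handles. Sun \cite{Sun} extended the planar result to every fixed genus $g$, with a factor $O(g)$ relative to \eqref{LP}. We prove Sun's theorem in the following explicit form.

\begin{theorem}\label{main}
There is a deterministic polynomial-time algorithm that, given a digraph $G$ of genus $g$ and a feasible solution $x$ of \eqref{LP}, returns a directed feedback vertex set of cost at most $520(g+41)\,c^Tx$. In particular, DFVS has a polynomial-time $O(g+1)$-approximation, whose cost is $O(g+1)$ times the optimum of \eqref{LP}.
\end{theorem}

The algorithm is given neither $g$ nor an embedding, and its running time is bounded by a polynomial that does not depend on $g$. We have not tried to make the constants small.

\subsection{Our techniques}

Sun's proof has two phases. The first adapts the primal-dual analysis of \cite{GW} to surfaces, in order to hit the cycles that bound disks. The second lowers the genus by surgery, after a case analysis of the paths between the two sides of a cycle. We replace both phases by one lemma.

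Regard $x$ as a length function, so that every cycle has length at least $1$. Only the \emph{short} cycles, those of length close to $1$, need attention: once they are gone we can scale $x$ down by a constant factor, and the costs form a geometric series. Short cycles are useful because they have no significant shortcuts.

Our one operation deletes a set of cost $O(c^Tx)$ so that a given distance function becomes almost constant on each strongly connected component. We apply it to three distance functions. If a short cycle $C$ survives, the three functions provide paths into and out of $C$ that form a $K_5$ together with $C$. Ten more applications ensure that this $K_5$ persists when any remaining component $H$ is contracted. This forces $H$ to have smaller genus than $G$.

Several ingredients come from earlier work. The plan of paying $O(c^Tx)$ per unit of genus, by cutting distance layers near a shortest cycle, is Sun's \cite{Sun}. Cutting layers of the LP distances to find feedback sets goes back to Seymour \cite{Sey} and Even et al.\ \cite{ENSS}. Slicing a graph a few times and then finding a forbidden minor in the slices is the method of Klein, Plotkin and Rao \cite{KPR} for undirected graphs. Randomly shifted layers in digraphs are used in \cite{SSS,KS}, and An and Filtser \cite{AF} prove a dichotomy of the same shape as our Lemma~\ref{round}, for diameter and pathwidth. Rescaling a fractional solution between rounds is a standard device. Our contribution is the $K_5$ argument of Section~\ref{sec:round}. Apart from solving the LP, the only outside results we use are two classical topological theorems, stated in Section~\ref{sec:top}.

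\section{Preliminaries}

Paths, walks and cycles are directed unless we call them undirected. A \emph{cyclic component} of a digraph is a strongly connected component that contains a cycle. Every cycle lies in a cyclic component.

Fix a feasible solution $x$ of \eqref{LP}, and put $\eps=1/40$. For a subgraph $K$, let $\vol(K)=\sum_{v\in K}c_vx_v$. The \emph{length} of a walk $v_0v_1\dots v_k$ is $x_{v_1}+\dots+x_{v_k}$. A closed walk with at least one arc contains a cycle, so it has length at least $1$. A cycle is \emph{short} if its length is less than $1+\eps$. We write $d_K(u,v)$ for the least length of a path from $u$ to $v$ in $K$ (infinite if there is none), and $d$ for $d_G$.

A \emph{potential} on $K$ is a function $\pi\colon V(K)\to\mathbb R$ with $\pi(v)\le\pi(u)+x_v$ for every arc $uv$ of $K$. If $K$ is strongly connected and $r\in K\subseteq K'$, then $d_{K'}(r,\cdot)$ and $-d_{K'}(\cdot,r)$ are potentials on $K$. A function is \emph{flat} on a subgraph if any two of its values there differ by less than $\eps$.

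\begin{lemma}\label{flatten}
Given $k\ge1$ potentials on $K$, we can find in polynomial time a set $S\subseteq V(K)$ with $c(S)\le 40k\vol(K)$ such that, for every cyclic component $H$ of $K- S$:
\begin{enumerate}[(a)]
\item all $k$ potentials are flat on $H$, and $x_v<\eps$ for all $v\in H$;
\item if one of the potentials is $d_{K'}(r,\cdot)$, then $r\notin H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By taking a union, it suffices to treat one potential $\pi$. For $\theta\in[0,\eps)$, let $S_\theta$ be the set of vertices $v$ for which the interval $(\pi(v)-x_v,\pi(v)]$ meets $\theta+\eps\mathbb Z$. For a uniformly random $\theta$, vertex $v$ lies in $S_\theta$ with probability at most $x_v/\eps$. There are only $O(|V(K)|)$ different sets $S_\theta$. Let $S$ be the cheapest, so that $c(S)\le\vol(K)/\eps$.

The set $S=S_\theta$ contains every $v$ with $x_v\ge\eps$. If $uv$ is an arc with $v\notin S$, then $(\pi(u),\pi(v)]$ misses $\theta+\eps\mathbb Z$. Thus $\lfloor(\pi-\theta)/\eps\rfloor$ does not increase along any arc of $K-S$, and so it is constant on $H$. This proves (a). For (b), suppose that $r\in H$, and let $w$ be an in-neighbour of $r$ in $H$. By (a), there is a closed walk through $wr$ of length $d_{K'}(r,w)+x_r<2\eps$, which is impossible.
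\end{proof}

To \emph{flatten} some potentials on $K$ means to delete the set given by Lemma~\ref{flatten}.

All the topology we need is in the next proposition, which we prove in Section~\ref{sec:top}. Given a subgraph $H$, say that two walks \emph{touch} if they share a vertex or both meet $H$.

\begin{prop}\label{top}
Let $H$ be a connected induced subgraph of an undirected graph $G$. Assign to each vertex of $K_5$ a vertex of $G$, and to each edge of $K_5$ a walk between the vertices assigned to its ends. If the walks of two disjoint edges never touch, then $\gamma(H)<\gamma(G)$.
\end{prop}

\section{Hitting the short cycles or lowering the genus}\label{sec:round}

\begin{lemma}\label{round}
Let $G$ be strongly connected. In polynomial time we can find $S\subseteq V$ with $c(S)\le520\vol(G)$ such that every cyclic component $H$ of $G-S$ has fewer vertices than $G$, and either has no short cycle or satisfies $\gamma(H)<\gamma(G)$.
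\end{lemma}

\begin{proof}
Let $S$ be the set of all vertices deleted in the following three steps. The distances $d$ always refer to the original digraph $G$.

\medskip\noindent\textbf{Step 1.}
Choose any vertex $r$, and let $f=d(r,\cdot)$ and $h=d(\cdot,r)$. Flatten $f$ and $-h$ on $G$.

\medskip\noindent\textbf{Step 2.}
For each cyclic component $G_1$ left by Step 1, let
\[
A=\{r\}\cup\Big\{v\in V:\ f(v)<\min_{G_1}f\ \text{ or }\ h(v)<\min_{G_1}h\Big\}.
\]
By Lemma~\ref{flatten}(b) we have $r\notin G_1$, so $A$ is disjoint from $G_1$. Choose a path $R$ in $G$ from $r$ to $G_1$ that meets $G_1$ only in its last vertex $r'$. Flatten $f'=d_{G-A}(r',\cdot)$ on $G_1$.

\medskip\noindent\textbf{Step 3.}
For each cyclic component $G_2$ left by Step 2 that contains a short cycle, choose one such cycle $C$. Choose any $u_0\in C$. For $i=1,\dots,4$, let $u_i$ be the first vertex reached after travelling a length of at least $i/5$ along $C$ from $u_0$. Flatten the ten potentials $d(u_i,\cdot)$ and $-d(\cdot,u_i)$, $0\le i\le4$, on $G_2$.

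\medskip
The components treated within one step are disjoint, so $c(S)\le 40(2+1+10)\vol(G)=520\vol(G)$. No cyclic component of $G-S$ contains $r$. Let $H$ be one that contains a short cycle. Then $H\subseteq G_2\subseteq G_1$ for some $G_1$ and $G_2$ treated in Steps 2 and 3. Fix these, together with the corresponding $A,R,r',f',C$ and $u_0,\dots,u_4$. We must show that $\gamma(H)<\gamma(G)$.

The cycle $C$ has length at least $1$, and $x_v<\eps$ on $C$. Hence $u_0,\dots,u_4$ divide $C$ into five \emph{segments}, each of length more than $1/5-\eps=7\eps$. We write $C[v,w]$ for the path from $v$ to $w$ along $C$.

\begin{claim}\label{far}
If $v,w\in C$ are distinct and $C[v,w]$ contains a segment, then $d(v,w)>6\eps$.
\end{claim}

\begin{proof}
The path $C[w,v]$ has length less than $(1+\eps)-7\eps$. Together with a shortest path from $v$ to $w$ it forms a closed walk, whose length is at least $1$.
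\end{proof}

Next, let
\[
B=\Big\{v\in V\setminus A:\ f'(v)<\min_{G_2}f'-\eps\Big\},
\]
which may be empty. The sets $A$, $B$ and $V(G_2)$ are pairwise disjoint. Every vertex of $A$ is joined to $r$ inside $A$, by a shortest path from $r$ or to $r$. Every vertex of $B$ is joined to $r'$ inside $B$, by a shortest path from $r'$ in $G-A$.

For $u\in G_2$, an \emph{$A$-route} of $u$ is an undirected walk in $G$ between $u$ and $r$ that avoids $B$. A \emph{$B$-route} of $u$ is an undirected walk in $G$ between $u$ and $r'$ that avoids $A$. A route of $u$ is \emph{incoming} if $d(w,u)<2\eps$ for all its vertices $w\notin A\cup B$. It is \emph{outgoing} if $d(u,w)<2\eps$ for all its vertices $w\notin A\cup B$.

\begin{claim}\label{routes}
Every $u\in G_2$ has an incoming $A$-route, an incoming $B$-route, and an outgoing route of at least one of the two kinds.
\end{claim}

\begin{proof}
Recall that $f$ and $h$ are flat on $G_1$, and that $f'$ is flat on $G_2$.

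\emph{Incoming $A$-route.} Take a shortest path from $r$ to $u$, and let $p$ be its last vertex in $A$. Every later vertex $w$ has $f(w)\ge\min_{G_1}f$, so the subpath from $w$ to $u$ has length $f(u)-f(w)<\eps$. This subpath lies in $G-A$. Therefore $f'(u)\le f'(w)+\eps$, which shows that $w\notin B$. Now replace the part from $r$ to $p$ by an undirected path inside $A$.

\emph{Incoming $B$-route.} Take a shortest path from $r'$ to $u$ in $G-A$. Every vertex $w\notin B$ on it has $f'(w)\ge\min_{G_2}f'-\eps$, so $d(w,u)\le f'(u)-f'(w)<2\eps$.

\emph{Outgoing route.} Follow a shortest path from $u$ to $r$ up to its first vertex $q$ in $A\cup B$. Every earlier vertex $w$ has $h(w)\ge\min_{G_1}h$, so $d(u,w)=h(u)-h(w)<\eps$. From $q$, continue inside $A$ to $r$ if $q\in A$, and inside $B$ to $r'$ if $q\in B$.
\end{proof}

Among $u_0,\dots,u_4$ there are three vertices $z_1,z_2,z_3$ that have outgoing routes $Q_1,Q_2,Q_3$ of the same kind. Let $P_1,P_2,P_3$ be incoming routes of $z_1,z_2,z_3$ of the other kind. Let $C_i$ be the part of $C$ that joins the two vertices of $\{z_1,z_2,z_3\}\setminus\{z_i\}$ and avoids $z_i$. The ten walks $R,P_i,Q_i,C_i$ join the five vertices $r,r',z_1,z_2,z_3$ in pairs, as the edges of $K_5$ do. The pairs of walks that belong to disjoint edges are
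\[
(R,C_i),\qquad (P_i,C_i),\qquad (Q_i,C_i),\qquad (P_i,Q_j)\ \text{ with } i\ne j.
\]

\begin{claim}\label{notouch}
In none of these pairs do the two walks touch.
\end{claim}

\begin{proof}
The path $R$ meets $G_1$ only in $r'$, and $r'\notin G_2$ by Lemma~\ref{flatten}(b). So $R$ avoids both $C$ and $H$.

Suppose that the walks of one of the other pairs touch. Then there are vertices $p$ on the first walk and $q$ on the second such that $p=q$ or $p,q\in H$. Neither $p$ nor $q$ lies in $A\cup B$, because $C$ and $H$ avoid $A\cup B$, and because one of $P_i,Q_j$ avoids $A$ while the other avoids $B$. By Step 3, replacing $p$ by $q$ changes the distance to or from $z_i$ by less than $\eps$. We obtain
\begin{align*}
d(q,z_i)&<3\eps &&\text{for the pair }(P_i,C_i),\\
d(z_i,q)&<3\eps &&\text{for the pair }(Q_i,C_i),\\
d(z_j,z_i)\le d(z_j,q)+d(q,z_i)&<2\eps+3\eps &&\text{for the pair }(P_i,Q_j).
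\end{align*}
Each line contradicts Claim~\ref{far}: if $q\in C_i$, then both $C[q,z_i]$ and $C[z_i,q]$ contain a segment, and if $i\ne j$, then $C[z_j,z_i]$ contains a segment.
\end{proof}

Proposition~\ref{top}, applied to the underlying undirected graphs, now gives $\gamma(H)<\gamma(G)$.
\end{proof}

\section{Solving the general case}

\begin{proof}[Proof of Theorem~\ref{main}]
We may treat the cyclic components of $G$ separately, since they are disjoint and have genus at most $g$. So assume that $G$ is strongly connected and contains a cycle.

Compute the set $S$ of Lemma~\ref{round}. For each cyclic component $H$ of $G-S$, let $\ell_H\ge1$ be the least length of a cycle in $H$. The restriction of $x/\ell_H$ to $H$ is feasible for \eqref{LP} on $H$. Run the algorithm recursively on $H$ with this vector, obtaining a set $S_H$. Return the union of $S$ and all the sets $S_H$, which meets every cycle of $G$.

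By induction on the number of vertices,
\[
c(S_H)\le 520\,\frac{\gamma(H)+41}{\ell_H}\,\vol(H).
\]
By Lemma~\ref{round}, either $\gamma(H)\le g-1$ or $\ell_H\ge 41/40$. In both cases $(\gamma(H)+41)/\ell_H\le g+40$. As the components $H$ are disjoint, the total cost is at most
\[
520\vol(G)+520(g+40)\vol(G)=520(g+41)\,c^Tx.
\]

Each call passes disjoint proper subgraphs to its recursive calls, and at least one of its vertices belongs to none of them. So there are at most $|V|$ calls. The vector used in a recursive call is a restriction of the original $x$, divided by the original length of one cycle, so its encoding length is polynomial. Hence the algorithm runs in polynomial time. Running it on an optimal solution of \eqref{LP} gives the last assertion of the theorem.
\end{proof}

\section{The topological results}\label{sec:top}

We use two classical theorems.

\begin{theorem}[Youngs \cite{Youngs}; see {\cite[Section 3.4]{MT}}]\label{youngs}
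If a connected graph $H$ is embedded in the orientable surface of genus $\gamma(H)$, then every face is an open disk.
\end{theorem}

\begin{theorem}[van Kampen and Flores; see {\cite[Section 5.1]{Mat}}]\label{vk}
For every continuous map from $K_5$ to the plane, there are two disjoint edges whose images intersect.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{top}]
Let $G/H$ be obtained from $G$ by contracting $H$ to one vertex $*$. The ten walks define a continuous map from $K_5$ to $G/H$. Walks that do not touch in $G$ are disjoint in $G/H$, so disjoint edges have disjoint images. By Theorem~\ref{vk}, the graph $G/H$ is not planar.

Clearly $\gamma(H)\le\gamma(G)$. Suppose that equality holds, and embed $G$ in the orientable surface of this genus. By Theorem~\ref{youngs}, every face of $H$ is an open disk. Collapse the drawing of $H$ to the point $*$. Each face of $H$, together with $*$, becomes a sphere. Thus $G/H$ is a union of planar graphs that pairwise share only the vertex $*$. Such a union is planar, a contradiction.
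\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
S.~An and A.~Filtser.
Directed low diameter decomposition for structured digraphs.
arXiv:2606.31560, 2026.

\bibitem{BY}
P.~Berman and G.~Yaroslavtsev.
Primal-dual approximation algorithms for node-weighted network design in planar graphs.
In \emph{APPROX/RANDOM}, pages 50--60, 2012.

\bibitem{ENSS}
G.~Even, J.~Naor, B.~Schieber, and M.~Sudan.
Approximating minimum feedback sets and multicuts in directed graphs.
\emph{Algorithmica}, 20(2):151--174, 1998.

\bibitem{GW}
M.~X. Goemans and D.~P. Williamson.
Primal-dual approximation algorithms for feedback problems in planar graphs.
\emph{Combinatorica}, 18(1):37--59, 1998.

\bibitem{GL}
V.~Guruswami and E.~Lee.
Simple proof of hardness of feedback vertex set.
\emph{Theory of Computing}, 12(6):1--11, 2016.

\bibitem{Karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103, 1972.

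\bibitem{KS}
K.~Kawarabayashi and A.~Sidiropoulos.
Embeddings of planar quasimetrics into directed $\ell_1$ and polylogarithmic approximation for directed sparsest-cut.
In \emph{FOCS}, 2021.

\bibitem{KPR}
P.~Klein, S.~A. Plotkin, and S.~Rao.
Excluded minors, network decomposition, and multicommodity flow.
In \emph{STOC}, pages 682--690, 1993.

\bibitem{LS}
C.~E. Leiserson and J.~B. Saxe.
Retiming synchronous circuitry.
\emph{Algorithmica}, 6(1):5--35, 1991.

\bibitem{Mat}
J.~Matou\v{s}ek.
\emph{Using the Borsuk--Ulam Theorem}.
Springer, 2003.

\bibitem{MT}
B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{SSS}
A.~Salmasi, A.~Sidiropoulos, and V.~Sridhar.
On constant multi-commodity flow-cut gaps for families of directed minor-free graphs.
In \emph{SODA}, 2019.

\bibitem{Sey}
P.~D. Seymour.
Packing directed circuits fractionally.
\emph{Combinatorica}, 15(2):281--288, 1995.

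\bibitem{Sun}
H.~Sun.
A constant factor approximation for directed feedback vertex set in graphs of bounded genus.
In \emph{APPROX/RANDOM}, LIPIcs 317, Article 18, 2024. arXiv:2311.01026.

\bibitem{Youngs}
J.~W.~T. Youngs.
Minimal imbeddings and the genus of a graph.
\emph{J. Math. Mech.}, 12:303--315, 1963.

\end{thebibliography}

\end{document}
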